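\documentclass[pre,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Chaos in temperature in the Sherrington-Kirkpatrick model:\\ an eighth-power law for the averaged overlap distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, within replica theory, the rate at which the disorder-averaged distribution of the overlap between two temperatures collapses to zero overlap in the Sherrington-Kirkpatrick model. It is not the free-energy cost $\frac{12}{35}|q|^7(T_1-T_2)^2$ of Rizzo and Crisanti. Rare non-chaotic samples dominate the average, and near $T_c$ the rate is $\frac{3}{10}q^8(T_1-T_2)^2$. We give the $q^8$ amplitude for any two temperatures below $T_c$ and, for close temperatures, the moments of the distribution at every overlap below $q_{EA}$. For generic mixtures arbitrarily close to the model, we prove rigorously that the averaged rate is smaller than the free-energy cost by a factor at most of the order of the Parisi parameter $x(q)$.
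\end{abstract}

\maketitle

\section{Introduction}

Take one sample $J$ of the Sherrington-Kirkpatrick (SK) model in zero field and draw one configuration at each of two temperatures $T_1,T_2<T_c=1$. Let $P_J(q)$ be the distribution of their overlap. Chaos in temperature means that it concentrates at $q=0$ as the size $N$ grows. The speed can be measured in two ways,
\begin{equation}
\Delta F(q)=-\lim_{N\to\infty}\frac1N\,\E\ln P_J(q),\qquad
I(q)=-\lim_{N\to\infty}\frac1N\ln\E P_J(q),
\end{equation}
where $\E$ is the average over samples. The free-energy cost $\Delta F$ describes a typical sample. The rate $I\le\Delta F$ describes the averaged distribution, which is the one measured in simulations such as \cite{BM}. By symmetry we take $q>0$.

Rizzo and Crisanti \cite{RC} found that near $T_c$, with $\tau_i=1-T_i$,
\begin{equation}
\Delta F(q)\simeq\frac{12}{35}\,q^7(\tau_1-\tau_2)^2 ,
\label{RC}
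\end{equation}
and compared $e^{-N\Delta F}$ with the numerical distribution. Parisi and Rizzo extended the calculation to diluted models \cite{PR}. The existence of chaos has since been proved by Panchenko for generic even $p$-spin mixtures \cite{Pan16}, and by Aronow and Lopatto for the SK model at any two distinct temperatures \cite{AL}. These theorems do not determine the rate.

To our knowledge $I(q)$ has not been computed. The quenched cost has been used in its place, also for bond chaos \cite{Asp}, although the possibility that rare samples dominate was raised for the equal-temperature tail in \cite{BFM}. Following the rare-event analysis of \cite{FMPS}, Billoire \cite{Bil} left open whether the statistics of rare samples has the same exponents as $\Delta F$.

We find that $I$ and $\Delta F$ have different exponents. Write the local magnetization of the Parisi solution at $T_i$, at the root of the tree of states, as
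\begin{equation}
m_i(0,y)=y-\frac{v_i}{3}y^3+\frac{w_i}{5}y^5+\dots
\label{vw}
\end{equation}
Our main result is that for any $T_1,T_2<T_c$, as $q\to0$,
\begin{equation}
\boxed{\;I(q)\simeq\frac{3}{10}\,\big(w_1v_2^2-w_2v_1^2\big)^2\,q^8\;}
\label{main}
\end{equation}
Near $T_c$ this is $\frac3{10}q^8(\tau_1-\tau_2)^2$, a quantity of the tenth order, whereas (\ref{RC}) is of the ninth.

More generally, let $I_n(q)=-\lim N^{-1}\ln\E P_J(q)^n$, so that $I=I_1$ and $\Delta F=\lim_{n\to0}I_n/n$. For every $T<T_c$ and every $q$ below the Edwards-Anderson overlap $q_{EA}$, we obtain at order $(T_1-T_2)^2$
\begin{equation}
I_n(q)=\int_0^q\min\Big(n,\frac{x(s)}2\Big)\,d\Delta F(s),
\qquad\text{in particular}\qquad
I(q)=\frac12\int_0^q x(s)\,d\Delta F(s),
\label{rel}
\end{equation}
where $x(s)$ is the Parisi function.

Like (\ref{RC}), equations (\ref{main}) and (\ref{rel}) are results of replica theory and not mathematical theorems. They use analytic continuation in the number of replicas and a power-counting estimate of the remainder. We derive them in two different ways in Secs.~\ref{small} and \ref{close}. The first derivation also reproduces the constant $12/35$ by hand. Section~\ref{rig} contains a rigorous theorem that confirms, as an inequality and for generic mixtures, the extra factor $x$ in (\ref{rel}).

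\section{The variational equations}

We use the weight $e^{\beta H}$ with $H=N^{-1/2}\sum_{j<l}J_{jl}\sigma_j\sigma_l$ and standard Gaussian $J_{jl}$. Then $P_J(q)=Z(q)/(Z_1Z_2)$, where $Z(q)$ is the partition function of the two systems at overlap $q$.

The moment $\E[Z(q)^nZ_1^{-n}Z_2^{-n}]$ is represented by $n$ \emph{marked} pairs of replicas, each constrained to overlap $q$, and $-n$ free replicas at each temperature. We say that a replica at temperature $T_i$ has type $i$. The total number of replicas of each type is zero. The usual Gaussian average gives $I_n=-S$ at the saddle point of
\begin{equation}
S=-\frac14\sum_{a,b}\beta_a\beta_bQ_{ab}^2+\ln\sum_{\sigma}\exp\Big[\frac12\sum_{a,b}\beta_a\beta_bQ_{ab}\sigma_a\sigma_b+\epsilon\sum_{(ab)\ \rm marked}(\sigma_a\sigma_b-q)\Big].
\label{S}
\end{equation}
Here $Q_{aa}=1$, and $Q_{ab}=q$ on the marked pairs. The saddle-point equations are
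\begin{equation}
Q_{ab}=\langle\sigma_a\sigma_b\rangle\qquad(a\neq b).
\label{SP}
\end{equation}

We need the equilibrium solution at each temperature \cite{MPV,SD}. Its function $x_i(s)$ increases continuously on $[0,q_{EA})$ \cite{Lop}. Primes denote derivatives in $y$, and
\begin{equation}
\partial_sf_i+\tfrac12\big(f_i''+x_if_i'^2\big)=0,\qquad f_i(1,y)=\ln2\cosh\beta_iy,\qquad m_i=f_i'/\beta_i .
\label{PDE}
\end{equation}
Along the diffusion $dy=dW+\beta_ix_im_i\,ds$, $y(0)=0$, the magnetization $m_i$ is a martingale and $\E m_i^2=s$ for $s\le q_{EA}$. A group of $k$ replicas of type $i$, which share the field $y$ at level $s$ and follow the Parisi scheme above that level, contributes a factor $e^{kf_i(s,y)}$ to the sum over spins. We call such a group \emph{pure}.

\subsection{Mixed blocks}

For $n=1$ the marked pair lies in one nested sequence of \emph{mixed} blocks, labelled by the cross overlap $t\in[0,q]$. Let the block at level $t$ contain $k_i(t)$ replicas of type $i$, with $k_i(0)=0$. Between $t$ and $t+dt$ a pure group of $-dk_i$ replicas of each type leaves it. At $t=q$ it splits into two pure groups, each containing one marked replica.

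Inside the mixed block we take the fields $y_i=c_iz$, where $z$ is one Brownian motion in $t$ and $c_1c_2=1$. Two replicas of types $i$ and $j$ that part at level $t$ thus have $Q_{ab}=c_ic_jt$. We set $\epsilon=0$. From now on $f_i$ and $x_i$ are evaluated at $s=c_i^2t$, $y=c_iz$, and
\begin{equation}
M_i(t,z)=m_i(c_i^2t,c_iz)/c_i,\qquad X_i(t)=\beta_ic_i^2x_i,\qquad A_i=\partial_zf_i=\beta_ic_i^2M_i .
\end{equation}

The spin sum $U(t,z)$ of the mixed block obeys
\[
\partial_tU+\tfrac12\partial_z^2U-(\dot k_1f_1+\dot k_2f_2)U=0,\qquad U(q,z)=e^{k_1f_1+k_2f_2}.
\]
Put $U=e^{k_1f_1+k_2f_2}V$ and use (\ref{PDE}). With $D=k_1A_1+k_2A_2$,
\begin{equation}
\partial_tV+\tfrac12\partial_z^2V+D\,\partial_zV+\tfrac12\Big(D^2-\sum_ik_ix_iA_i^2\Big)V=0,\qquad V(q,z)=1 .
\label{V}
\end{equation}
The second term of (\ref{S}) is $\ln V(0,0)$.

For the first term, we write $Q_{ab}^2$ as an integral over the levels shared by $a$ and $b$. At level $t$ there are $-k_i$ replicas of type $i$ outside the mixed block, in blocks of size $x_i$. So $k_i^2-k_ix_i$ ordered pairs of type $i$ share that level, together with $2k_1k_2$ cross pairs. Levels above the last mixed block contribute nothing, because the total number of replicas is zero. The first term is therefore
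\begin{equation}
-\frac12\int_0^q t\Big[\Big(\sum_ik_i\beta_ic_i^2\Big)^2-\sum_ik_ix_i\beta_i^2c_i^4\Big]dt .
\label{quad}
\end{equation}

We now choose
\begin{equation}
k_1=\lambda x_1,\qquad k_2=(1-\lambda)x_2,
\label{k}
\end{equation}
with a variational function $\lambda(t)$. (The analogous relation between block sizes occurs in the two-temperature random energy model \cite{DM}.) The brackets in (\ref{V}) and (\ref{quad}) then become perfect squares, and the Feynman-Kac formula gives the exact value of the action on this family:
\begin{equation}
S=\ln\E\exp\Big[-\frac12\int_0^q\lambda(1-\lambda)(X_1M_1-X_2M_2)^2dt\Big]+\frac12\int_0^q\lambda(1-\lambda)\,t\,(X_1-X_2)^2dt .
\label{FK}
\end{equation}
The expectation is over the diffusion $dz=dW+[\lambda X_1M_1+(1-\lambda)X_2M_2]\,dt$, $z(0)=0$.

\subsection{General moments}

For general $n$ there are $\nu(t)$ mixed blocks at level $t$. Each contributes as above. To first order in the exponent of (\ref{FK}), which is all we shall need, both integrands are simply multiplied by $\nu$.

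We follow the usual rules of the Parisi continuation. The number of sub-blocks of a block is at most one, so $\nu\le1$. Free replicas are counted negatively, so $\nu k_i\le n$. Within these limits the block sizes maximize the cost $-S$. The weight of level $t$ is then
\begin{equation}
\omega_n=\max\big\{\nu\lambda(1-\lambda):\ \nu\le1,\ \nu\lambda x_1\le n,\ \nu(1-\lambda)x_2\le n\big\}.
\label{omega}
\end{equation}
Two ranges will be used:
\begin{equation}
\omega_n=\frac14\quad\text{if }n\ge\frac{\max(x_1,x_2)}2,\qquad\qquad
\omega_n=\frac n{x_1+x_2}\quad\text{if }n\le\frac{x_1x_2}{x_1+x_2}.
\label{omega2}
\end{equation}
The first always applies to $n=1$, and corresponds to the interior stationary point $\lambda=1/2$. In the second, $k_1=k_2$ and all free replicas have left the mixed blocks. This is the structure of the quenched calculation.

\section{The $\beta_1=\beta_2$ case}

At equal temperatures we take $c_1=c_2=1$, and $S=0$ for every $\lambda$ and $\nu$. The matrix $Q$ is a permutation of the Parisi matrix, as in \cite{FPV}, and solves (\ref{SP}) exactly. Thus $I_n(q)=0$ for $q<q_{EA}$.

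We record the behaviour of this solution near the root, dropping the index $i$. Differentiating $\E m^2=s$ once and twice with It\^o's formula gives
\begin{equation}
\E m'^2=1,\qquad \E m''^2=2\beta x\,\E m'^3 .
\label{marg}
\end{equation}
The first equation fixes the linear term of (\ref{vw}). The second gives $x=O(s)$, so $y$ is Gaussian with variance $s$ up to relative corrections $O(s^2)$.

Count $y$ as $O(s^{1/2})$, and let
\[
h_3=y^3-3sy,\qquad h_5=y^5-10sy^3+15s^2y
\]
be the Hermite polynomials. The equation $\partial_sm+\frac12m''+\beta x\,mm'=0$ gives $m''=-2vy+4wh_3+O(s^{5/2})$. By orthogonality, $\E m''^2=4v^2s+O(s^3)$ and $\E m'^3=1+O(s^2)$. Hence
\begin{equation}
\beta x(s)=2v^2s+O(s^3),\qquad
m(s,y)=y-\frac v3h_3+\frac w5h_5-v^2s^2y+O(s^{7/2}).
\label{exp}
\end{equation}

Near $T_c$ we have $q_{EA}=\tau+O(\tau^2)$, and $x=O(\tau)$ below $q_{EA}$. So $m(0,y)=\tanh\beta y+\frac\tau2\tanh''y+O(\tau^2)$. Using $\tanh y=y-\frac13y^3+\frac2{15}y^5-\frac{17}{315}y^7+\dots$, we get, up to $O(\tau^2)$,
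\begin{equation}
v=1-\tau,\qquad w=\frac{2-7\tau}3,\qquad \frac w{v^2}=\frac23-\tau .
\label{crit}
\end{equation}

\section{The $\beta_1\neq\beta_2$ case}

\subsection{Perturbative expansion in the overlap}
\label{small}

A rescaling of the fields can match the cubic terms of the two magnetizations. Choose
\[
v_1c_1^2=v_2c_2^2=\alpha,\qquad \alpha=\sqrt{v_1v_2}.
\]
By (\ref{exp}), $X_1$ and $X_2$ both equal $2\alpha^2t+O(t^3)$. The terms $z$, $h_3$ and $t^2z$ of $M_1$ and $M_2$ also agree. The first mismatch is in the quintic term:
\begin{equation}
M_1-M_2=\frac{K}{5\alpha^2}\,h_5(t,z)+O(t^{7/2}),\qquad K=w_1v_2^2-w_2v_1^2 .
\label{diff}
\end{equation}
Since $\E h_5^2\simeq120\,t^5$,
\begin{equation}
\E(M_1-M_2)^2=\frac{24}5\frac{K^2}{\alpha^4}\,t^5+O(t^6).
\label{diff2}
\end{equation}

\emph{The saddle-point equations.} We have $X_1M_1-X_2M_2=O(t^{7/2})$. The drift of $z$ therefore differs by only $O(t^{7/2})$ from the equilibrium drift $X_iM_i$ of either system, and the weight $V$ differs from one by $O(q^8)$. The defect in the drift acts for a time at most $q$. On a smooth even function of $z$, whose gradient is $O(q^{1/2})$, it changes the expectation by $O(q^5)$. In particular $\E M_i^2=t+O(t^5)$. There are two kinds of pairs to check.
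\begin{itemize}
\item Suppose $a$ and $b$, of types $i$ and $j$, leave the mixed block in different pure groups at levels $t\le t'$. Then $\langle\sigma_a\sigma_b\rangle=c_ic_j\,\E[M_i(t)M_j(t')]$. Now $M_j$ is a martingale up to the same defect. Together with (\ref{diff2}) this gives $c_ic_jt+O(q^5)$. The marked pair is of this kind.
\item Suppose they leave in the same pure group and part at level $s$. Then $\langle\sigma_a\sigma_b\rangle=\E m_i(s)^2=s+O(q^5)$.
\end{itemize}
Every equation (\ref{SP}) thus holds up to a residual $O(q^5)$.

\emph{The action.} We expand the exponential in (\ref{FK}) and use the identity
\begin{align*}
\E(X_1M_1-X_2M_2)^2-t(X_1-X_2)^2={}&X_1X_2\,\E(M_1-M_2)^2\\
&+(X_1-X_2)\big[X_1(\E M_1^2-t)-X_2(\E M_2^2-t)\big].
\end{align*}
The first term on the right is $\frac{96}5K^2t^7+O(t^8)$ and the second is $O(t^9)$. Hence
\begin{equation}
I_n(q)\simeq\frac{48}5K^2\int_0^q\omega_n(t)\,t^7\,dt .
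\label{In}
\end{equation}

\emph{The remainder.} For $n=1$ the action (\ref{In}) is of order $q^8$, and we estimate the effect of the residual by power counting. The flat directions $\lambda$ and $\nu$ have already been extremized. For variations on the overlap scale $s$, the other eigenvalues of the Hessian are of order $s^2$ \cite{DK}. A residual $O(q^5)$ on a scale $s\gtrsim q$ is therefore removed by a shift $O(q^5/s^2)$ of $Q$.

The residual affects $O(q)$ replicas, each with $O(s)$ partners on that scale. So $S$ changes by $O(qs\cdot q^{10}/s^2)$, which is at most $O(q^{10})$, up to logarithms from the marginal edge of the spectrum. This is negligible.

\emph{Results.} For $n=1$ we have $\omega_n=1/4$, and (\ref{In}) gives $I\simeq\frac3{10}K^2q^8$. This is (\ref{main}).

For $n\to0$ we use the second form in (\ref{omega2}), with $x_i\simeq2\alpha v_iT_it$:
\begin{equation}
\Delta F(q)\simeq\frac{24}{35}\,\frac{K^2\,q^7}{\sqrt{v_1v_2}\,(v_1T_1+v_2T_2)} .
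\label{DF}
\end{equation}

Near $T_c$, equation (\ref{crit}) gives
\[
K=v_1^2v_2^2\Big(\frac{w_1}{v_1^2}-\frac{w_2}{v_2^2}\Big)\simeq-(\tau_1-\tau_2).
\]
Then (\ref{DF}) becomes exactly (\ref{RC}), which was obtained in \cite{RC} by a computer-assisted expansion to ninth order. This tests the trial matrix and the power counting, both of which are the same for all $n$. For the averaged distribution we get
\begin{equation}
I(q)\simeq\frac3{10}\,q^8(\tau_1-\tau_2)^2=\frac78\,q\,\Delta F(q).
\label{Icrit}
\end{equation}
The small-$s$ coefficients of the Parisi solution are regular at $T_c$ \cite{CR}. So (\ref{Icrit}) is the leading term for all $q<\min(\tau_1,\tau_2)$.

\subsection{Expansion in the temperature difference}
\label{close}

Now let $q<q_{EA}$ be arbitrary and $\delta=\beta_1-\beta_2$ small. Write $\beta_a=\beta+\theta_a$ with $\theta_a=\pm\delta/2$. This argument needs no assumption on the form of the perturbed matrix $Q$.

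At $\delta=0$ we start from the Parisi matrix, with the types assigned so that each marked pair has overlap $q$. Let $Ne$ be the mean of $H(\sigma^a)$ at this saddle point, and $NC_{ab}$ the covariance of $H(\sigma^a)$ and $H(\sigma^b)$. To second order, the stationary value of the action is
\[
S=e\sum_a\theta_a+\frac12\sum_{a,b}\theta_a\theta_bC_{ab}.
\]
The matrix $C$ includes the linear response of $Q$. The constraint does not enter at this order, since a change in the overlap of a marked pair can be absorbed by relabelling the levels.

The permutations that preserve the Parisi matrix act transitively on pairs with a given overlap. Hence $C_{ab}=C(Q_{ab})$ for one function $C$. Since $\sum_a\theta_a=\sum_a\theta_a^2=0$,
\begin{equation}
S=\frac12\int dC(s)\sum_{\text{blocks }B\text{ at level }s}\Big(\sum_{a\in B}\theta_a\Big)^2 .
\end{equation}
The increment $dC(s)$ is the variance of the energy among sub-clusters at level $s$, so it is non-negative.

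A block of $x$ replicas, a fraction $\lambda$ of them of type 1, contributes $\delta^2x^2[\frac14-\lambda(1-\lambda)]$ to the sum. The term $\frac14$ drops out, because the total number of blocks is $0/x=0$. Only mixed blocks remain, and they occur for $s<q$. With $x_1=x_2=x$, equation (\ref{omega2}) gives $\omega_n=\min(n,x/2)/(2x)$. Therefore
\begin{equation}
I_n(q)=\frac{\delta^2}4\int_0^qx\,\min\Big(n,\frac x2\Big)\,dC,\qquad
\Delta F(q)=\frac{\delta^2}4\int_0^qx\,dC .
\label{C}
\end{equation}
Eliminating $C$ gives (\ref{rel}).

Inserting (\ref{RC}) and $x\simeq2s$ in (\ref{rel}) gives $\frac{12}5\cdot\frac18=\frac3{10}$ again, independently of Sec.~\ref{small}. For the moments near $T_c$ it gives
\begin{equation}
I_n(q)\simeq(\tau_1-\tau_2)^2\times
\begin{cases}
\frac{12}{35}nq^7-\frac3{70}n^8,& n\le q,\\[2pt]
\frac3{10}q^8,& n\ge q.
\end{cases}
\end{equation}
By (\ref{rel}), the moments stop depending on $n$ at $n=x(q)/2$. The average is thus dominated by samples in which $P_J(q)$ is not exponentially small, and these samples have probability $e^{-NI(q)}$.

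Equation (\ref{C}) can also be read without replicas, through the energy-entropy mechanism of \cite{KM,RY}. At level $s$, sub-clusters with excess log-weight $N\phi$ and excess energy $Ng$ have mean number $\exp[-N(x\phi+g^2/2dC)]$. At $\beta\pm\delta/2$ their log-weight is $N(\phi\pm\delta g/2)$. In a typical sample, the best value at either temperature is $N\phi_*$ with $\phi_*=x\delta^2dC/8$.

If both systems must use the same sub-cluster, the best available one has $\phi=g=0$. The loss is $d\Delta F=2\phi_*$. A sub-cluster with $g=0$ and $\phi=\phi_*$ is instead dominant at both temperatures. It occurs with probability $e^{-Nx\phi_*}$, so $dI=x\phi_*=\frac x2\,d\Delta F$.

\subsection{A rigorous bound}
\label{rig}

Let $H=\sum_{p=2,4,\dots}\gamma_pH_p$ on $\{\pm1\}^N$. The $H_p$ are independent centred Gaussian fields with covariance $NR^p$, where $R$ is the overlap. Assume that all $\gamma_p>0$ and $\sum2^p\gamma_p^2<\infty$. The SK model is the limit in which $\gamma_2^2=1/2$ and the other coefficients tend to zero.

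We use the Parisi formula \cite{Tal} and its differentiability \cite{Pan08} in the following form. The limit
\[
\varphi(b)=\lim_{N\to\infty}\frac1N\,\E\ln\sum_\sigma e^{\sum_pb_pH_p(\sigma)}
\]
exists, and $\partial\varphi/\partial b_p=b_p(1-\int s^pd\mu_b)$, where $\mu_b$ is the Parisi measure. If all $b_p\ne0$, the averaged law of $|R|$ at a single temperature converges to $\mu_b$.

Fix $\beta>0$ and put $\mu=\mu_{\beta\gamma}$ and $x(r)=\mu([0,r])$. Let $\langle\cdot\rangle$ be the Gibbs average over $\sigma_1$ at $\beta_1$ and $\sigma_2$ at $\beta_2$. Set
\[
Y=\langle1_{|R|\ge q}\rangle,\qquad \Delta F_N=-\frac1N\,\E\ln Y .
\]

\medskip
\noindent\textbf{Theorem.} \emph{Let $0\le r<q<\max\operatorname{supp}\mu$ and $2x(r)<n\le1$. There are $\eta,c>0$ such that, if $|\beta_1-\beta|\le\eta$ and $|\beta_2-\beta|\le\eta$, then for all large $N$}
\begin{equation}
\E\langle1_{|R|>r}\rangle\ \ge\ c\,\E Y^n\ \ge\ c\,e^{-nN\Delta F_N}.
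\label{thm}
\end{equation}

\noindent\emph{Proof.} The second inequality is Jensen's. For the first, tilt the disorder by $Y^n/\E Y^n$ and write $\E_*$ for the tilted average. We show that under $\E_*$ the two unconstrained systems have $|R|>r$ with probability bounded below. Constants $L$ do not depend on $N$ or $\eta$, and $o(1)$ refers to $N\to\infty$ followed by $\eta\to0$.

\emph{(i) The tilt is weak.} At $\beta_1=\beta_2=\beta$ we have $\liminf\E Y\ge\mu((q,1])>0$. By Gaussian concentration $\ln Y$ has variance $O(N)$, so $\Delta F_N\to0$. Also $|\partial\Delta F_N/\partial\beta_i|\le2\,\E\max|H|/N\le L$. Hence $\Delta F_N\le L\eta$ for large $N$.

The relative entropy of the tilt is $n\E_*\ln Y-\ln\E Y^n$. It is non-negative, and by Jensen's inequality it is at most $nN\Delta F_N+n\E_*\ln Y$. So both the relative entropy and $-\E_*\ln Y$ are at most $L\eta N$.

Fix $p$ and let $Z_i(h)=\sum_\sigma e^{\beta_iH+hH_p}$, $|h|\le1$. The variable $G=\ln Z_i(h)$ satisfies $\E e^{u(G-\E G)}\le e^{LNu^2}$ for all real $u$. The entropy inequality, with $u=\pm\sqrt\eta$, gives $|\E_*G-\E G|\le L\sqrt\eta\,N$.

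\emph{(ii) Energies are typical.} Let $(\hat\sigma_1,\hat\sigma_2)$ be a pair conditioned on $|R|\ge q$. Extend $\langle\cdot\rangle$ to independent copies of all these replicas, marked by primes. By Jensen's inequality, both $h\langle H_p(\sigma_i)\rangle$ and $h\langle H_p(\hat\sigma_i)\rangle$ are at most
\[
\ln Z_i(h)-\ln Z_i(0)-\ln Y .
\]
Let $e_p$ be the $p$-th unit vector. By (i), the $\E_*$ average of this bound is at most $N[\varphi(\beta\gamma+he_p)-\varphi(\beta\gamma)+L\sqrt\eta]$ for large $N$. Taking $h=\pm\eta^{1/4}$ yields
\begin{equation}
\frac1N\,\E_*\langle H_p(\rho)\rangle=\beta\gamma_p\Big(1-\int s^pd\mu\Big)+o(1),\qquad \rho\in\{\sigma_1,\sigma_2,\hat\sigma_1,\hat\sigma_2\}.
\label{en}
\end{equation}

\emph{(iii) Integration by parts.} For a function $g$ on $[0,1]$ write $[\rho,\rho']=\E_*\langle g(|R(\rho,\rho')|)\rangle$. We integrate the left side of (\ref{en}) by parts, differentiating both the Gibbs weights and the factor $Y^n$. We then replace $\beta_i$ by $\beta$, with an error $O(\eta)$, and divide by $\beta\gamma_p$. For $g(s)=s^p$ the result is
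\begin{align}
(1-n)\sum_j[\hat\sigma_i,\hat\sigma_j']+n\sum_j[\hat\sigma_i,\sigma_j]-[\hat\sigma_1,\hat\sigma_2]&=\int g\,d\mu+o(1),\label{id1}\\
[\sigma_j,\sigma_j']+n\sum_i[\sigma_j,\sigma_i']-n\sum_i[\sigma_j,\hat\sigma_i]&=\int g\,d\mu+o(1).\label{id2}
\end{align}
These are tilted versions of the two-system identities of \cite{CP}. Both hold trivially for $g=1$. Even polynomials are dense in $C[0,1]$, so they hold for every continuous $g$.

\emph{(iv) Positivity.} Choose a continuous $g$ with $0\le g\le1$, $g=1$ on $[0,r]$, $g=0$ on $[q,1]$ and $2\int g\,d\mu<n$. This is possible because $x$ is right-continuous. Then $[\hat\sigma_1,\hat\sigma_2]=0$ and all brackets are non-negative. Summing (\ref{id1}) over $i$ gives
\[
n\sum_{i,j}[\hat\sigma_i,\sigma_j]\le2\int g\,d\mu+o(1).
\]
Summing (\ref{id2}) over $j$ and inserting this bound gives $2n[\sigma_1,\sigma_2]\le4\int g\,d\mu+o(1)$. So, for small $\eta$ and large $N$, we have $\E_*\langle1_{|R|>r}\rangle\ge1-[\sigma_1,\sigma_2]\ge c$ for some $c>0$. Finally, since $Y\le1$,
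\[
\E\langle1_{|R|>r}\rangle\ge\E\big[Y^n\langle1_{|R|>r}\rangle\big]=\E Y^n\;\E_*\langle1_{|R|>r}\rangle\ge c\,\E Y^n.\qquad\square
\]

The averaged rate at $r$ is therefore at most $2x(r)+o(1)$ times the quenched cost at any larger $q$ below $\max\operatorname{supp}\mu$. As the mixture tends to the SK model, its Parisi measure converges weakly to that of the SK model, which has no atom at zero for $T<T_c$. So this factor can be made arbitrarily small by taking $r$ small. The theorem does not give the sharp constant or a bound in the opposite direction. Its proof needs $\gamma_p>0$, so it does not cover the pure SK model.

\section{Conclusions}

The free-energy cost of Rizzo and Crisanti describes a typical sample, but not the averaged overlap distribution. Within replica theory the latter decays with the rate (\ref{main}), which is $\frac3{10}q^8(\tau_1-\tau_2)^2$ near $T_c$. A small overlap is decided near the root of the tree of states. There the cluster weights have a broad exponential tail, with the small slope $x(q)$. A fluctuation of the disorder that cancels the cost of chaos is therefore much cheaper than the cost itself.

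The leading amplitudes of both rates are controlled by the change of a single quantity with temperature, the ratio $w/v^2$ of the Parisi solution. The change of $v$ alone can be absorbed in a rescaling of the local field. This is why the powers of $q$ are so high.

If the large-deviation form holds down to $NI(q)\sim1$, the averaged distribution narrows as $N^{-1/8}$ rather than as the $N^{-1/7}$ suggested by (\ref{RC}). Chaos in disorder-averaged data would then set in even more slowly than previously estimated. A mathematical proof of (\ref{main}) for the pure SK model remains open.

\end{document}
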